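# Preparing Macroscopic Cat States of Fermionic and Bosonic Quantum Gases with Lossy Quantum Light

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the preparation of Schrödinger cat states in an optical lattice by quantum nondemolition (QND) light scattering, when only a fraction $\eta$ of the scattered photons is detected. We show that a local oscillator does not protect the cat states produced by a fixed probe. We then construct sequences of patterned probes for which both branches of the final state scatter identical light, so that lost photons cause no decoherence. For any $\eta>0$, and without unitary control of the atoms, these turn $M$ spin-polarised fermions into a cat state of $(2/3-o(1))M$ atoms, with probability and fidelity tending to one. The method extends to bosonic superfluids and, with constant heralding probability, to every pure fermionic state of extensive occupation entropy, including half-filled Hubbard ground states. Finally, we prove that for $\eta<1$ no detection scheme with $o(M^2)$ pulses can raise the fraction $2/3$ above $0.773$.

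## 1. Introduction

Light scattered from a quantum gas measures a collective atomic variable, and the backaction can create macroscopic superpositions. Elliott *et al.* [1], building on Mekhov and Ritsch [2], showed this for bosons and fermions and proposed homodyne detection as a protection against missed photons. For a spin-polarised or superfluid sample on $M$ sites, the two components are typically separated by only $O(\sqrt M)$, the width of the initial distribution. They also scatter different light, which makes them sensitive to detector inefficiency [3].

Other approaches avoid this problem at a price. Heralding and carving tolerate inefficient detection but are probabilistic [4,5]. Deterministic schemes add coherent rotations, combined with single photons [6] or with feedback, whose performance was reported at unit efficiency [7]. Loss-tolerant parity measurements use conditional phase shifts of a bus or nonclassical probes [8]. With coherent light and a linear observable, measuring the total spin projection of two qubits gives a loss-immune Bell pair with probability $1/2$ [9]. Fusing such pairs in a tree loses half of the atoms at each doubling, and so again reaches only size $O(\sqrt M)$.

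In this article, we show that linear scattering of coherent light is by itself sufficient for cat states that are extensive in size, nearly deterministic and immune to photon loss. To our knowledge, these properties have not previously been obtained together from such measurements. We also treat correlated initial states and bound the size that any protocol can reach.

Several ingredients are borrowed: decoherence-free subspaces [10], engineered light mode functions [11], and isolation by random hashing [12]. Measuring a subset sum to leave two terms of a superposition appears in the hidden subgroup algorithms of Regev and Kuperberg [13]. Confining failure to the edges of a broad ancilla distribution is analogous to near-deterministic teleportation in linear optics [14].

We adopt the QND model of [1], in which tunnelling, the dispersive cavity shift and spontaneous emission are neglected. A probe of amplitude $\alpha_0$ scatters into a cavity mode $\hat a$ of decay rate $\kappa$ through

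$$\mathcal H^{AL}=\hbar\Omega\,(\alpha_0^*\hat a\hat D^\dagger+\alpha_0\hat a^\dagger\hat D),\qquad \hat D=\sum_iJ_i\hat n_i, \tag{1}$$

so that $\hat a=C\hat D$ in the steady state. For fermions, $i$ labels both site and spin, and the two probe polarisations couple to density and magnetisation. We assume that the weights $J_i$ can be set individually for each pulse. A constant added to $\hat D$ only displaces the field, and on-site interactions only add known phases.

Write the initial state as $\sum_xc_x|x\rangle$, where $x$ is a Fock configuration. For each $x$ the cavity is a linearly driven oscillator. Pulse $t$ therefore produces a coherent state of amplitude

$$\beta_t(x)=\sqrt{\tau_t}\,D_t(x), \tag{2}$$

together with a phase that depends only on $D_t(x)$. Here $\tau_t$ is $2\kappa|C|^2$ times the pulse duration. All optical losses are represented by a beam splitter of transmission $\eta$.

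A *cat state of size $S$* is a superposition of two configurations that differ in $S$ entries. It is *balanced* if the two amplitudes have equal modulus, and is then an $S$-partite GHZ state. The two configurations vary from run to run and are announced from the measurement record. The *yield* $Y$ is the probability of announcing a cat state multiplied by the mean fidelity with the announced state. Hence $Y\ge1-\epsilon$ guarantees both quantities at once. We write $h_2$ for the binary entropy in bits.

## 2. Measurement Backaction with Photon Loss

Consider any receiver, with or without quantum memory, whose outcomes may determine later pulses. A complete record $R$ fixes the pulses that were applied, and corresponds to a positive operator $E_R$ on the collected light. Let $|B_x\rangle=\bigotimes_t|\sqrt\eta\,\beta_t(x)\rangle$. Tracing out the lost light gives the unnormalised atomic state

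$$\rho_R(x,y)=c_xc_y^*\,e^{i(\varphi_x-\varphi_y)}\langle B_y|E_R|B_x\rangle\prod_t\big\langle\sqrt{1-\eta}\,\beta_t(y)\big|\sqrt{1-\eta}\,\beta_t(x)\big\rangle, \tag{3}$$

where $\varphi_x$ depends only on the values $D_t(x)$. The probability of the record for a given configuration is $P(R|x)=\langle B_x|E_R|B_x\rangle$. The Cauchy–Schwarz inequality gives the familiar decoherence law [15]

$$V\equiv\frac{|\rho_R(x,y)|}{\sqrt{\rho_R(x,x)\rho_R(y,y)}}\le e^{-(1-\eta)\Lambda/2},\qquad \Lambda=\sum_t|\beta_t(x)-\beta_t(y)|^2. \tag{4}$$

If $D_t(x)=D_t(y)$ for every pulse, Equation (3) says more. The $2\times2$ block of $\rho_R$ on $x,y$ is then exactly $P(R|x)$ times its initial value, whatever the loss.

This lets us design protocols with ideal projective measurements. Suppose that at most $T$ adaptive measurements of integer-valued $\hat D_t$ leave exactly two compatible configurations with probability $P$. Implement each by homodyne detection of a pulse of strength $\tau$, and round the estimate of $D_t$ to the nearest integer.

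The measured quadrature has mean $\sqrt{\eta\tau}D_t$ and variance $1/4$, so each rounding is wrong with probability at most $e^{-\eta\tau/2}$. For every configuration, the real and ideal runs thus agree except with probability

$$q\le Te^{-\eta\tau/2}. \tag{5}$$

An announced pair $x,y$ has equal values of every $D_t$ along its record. Its block of $\rho_R$ is therefore $P(R|x)$ times the projector on $c_x|x\rangle+c_y|y\rangle$. Summing over the records that announce each pair, we obtain

$$Y\ge(1-q)P,\qquad \Pr(\text{announcement})\le P+q. \tag{6}$$

Loss only increases the required pulse strength by a factor $1/\eta$.

## 3. Homodyne Detection with a Fixed Probe

The cat states of [1] do not have this protection. Their components have eigenvalues $\pm z$ of $\hat D$, and each scatters $\bar n=\tau z^2$ photons. Equation (4) gives $V\le e^{-2(1-\eta)\bar n}$ for every receiver.

To see why a local oscillator of flux $\mathcal F$ does not help, let $\Phi$ be the scattered flux and $t$ the duration. In the quadrature setting proposed in [1], one missed count changes the relative phase by a small angle $\theta$, with $\sin^2(\theta/2)=\Phi/(\mathcal F+\Phi)$. However, counts are missed at the rate $(1-\eta)(\mathcal F+\Phi)$. The Poisson average of the phase factor has modulus

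$$\exp[-(1-\eta)(\mathcal F+\Phi)t\,(1-\cos\theta)]=e^{-2(1-\eta)\bar n}, \tag{7}$$

independent of $\mathcal F$. The scheme tolerates a fixed number of missed counts, but gains nothing at fixed efficiency.

Nor can $\bar n$ be made small. Suppose a herald fires with probability $p$ for $D=z$ and $p_0$ for the unwanted value $D=0$. Measurement cannot decrease fidelity, so $e^{-\eta\bar n/2}\le\sqrt{p\,p_0}+\sqrt{(1-p)(1-p_0)}$. Hence

$$V\le\big(\sqrt{p_0}+\sqrt{1-p}\,\big)^{4(1-\eta)/\eta}. \tag{8}$$

For any $\eta<1$, a reliable herald destroys the coherence. A similar trade-off is known for quantum repeaters [16].

## 4. Nearly Deterministic State Preparation

Take one fermion per site, with all spins polarised in the equatorial plane:

$$|\Psi_0\rangle=\prod_{i=1}^M\frac{\hat f^\dagger_{i\uparrow}+\hat f^\dagger_{i\downarrow}}{\sqrt2}\,|0\rangle. \tag{9}$$

We use one entry $x_i=n_{i\uparrow}\in\{0,1\}$ per atom, so all $2^M$ configurations have equal amplitude. Only the magnetisation needs to be probed.

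**Result 1.** *Fix $\delta<2/3$. For all sufficiently large $M$, every $\epsilon\in[1/M,1/2]$ and every $\eta>0$, there is an explicit protocol that prepares from $|\Psi_0\rangle$ a balanced cat state of size at least $\delta M$ with $Y\ge1-\epsilon$. It uses at most $M$ pulses of strength $\tau=(2/\eta)\ln(2M/\epsilon)$, with non-negative integer weights bounded by $(\epsilon^{-1}\log M)^{O(1)}$.*

The protocol has two operations, each consisting of a single pulse.

**Growth.** Take a marker atom with occupation $b$, and $r+h$ further atoms. Read the latter as the binary digits of an integer $u$, which is uniform on $\{0,\dots,Q-1\}$ with $Q=2^{r+h}$. Measure

$$D=u+b\Delta,\qquad \Delta=\sum_{0\le i<r,\ i\text{ even}}2^i<2^r. \tag{10}$$

Write the outcome as $v+\Delta$. Each value $0\le v<Q-\Delta$ occurs with probability $1/Q$ and leaves

$$\big(|b=1,\,u=v\rangle+|b=0,\,u=v+\Delta\rangle\big)/\sqrt2. \tag{11}$$

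The remaining outcomes leave a single configuration and have total probability $\Delta/Q<2^{-h}$.

The size of this state is the number of digits changed by adding $\Delta$ to $v$, plus one for the marker. First let $v$ be uniform on all $Q$ values. Denote by $k_i$ the carry into digit $i$, with $k_0=0$. Digit $i$ changes exactly when $k_i\ne\Delta_i$. For $i<r-1$ there are two cases:

- If digit $i$ does not change, then $k_{i+1}=\Delta_i\neq\Delta_{i+1}$, so the next digit changes.
- If digit $i$ changes, then $k_{i+1}=v_i$, which is an independent fair bit.

The probability $\pi_i$ that digit $i$ changes therefore obeys $\pi_0=1$ and $\pi_{i+1}=1-\pi_i/2$. This gives

$$\sum_{i<r}\pi_i=\frac{2r}3+\frac29\Big[1-\big(-\tfrac12\big)^r\Big]\ge\frac{2r}3. \tag{12}$$

Let $S\in[0,r]$ count the changes among the lowest $r$ digits, with $S=0$ on failure. Removing the $\Delta$ excluded values of $v$ gives

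$$\langle S\rangle\ge\big(\tfrac23-2^{-h}\big)r. \tag{13}$$

**Fusion.** Take two balanced cat states with markers $b_1,b_2$, each marker differing between the branches of its own state. Let $h$ unused atoms encode $u\in\{0,\dots,2^h-1\}$, and measure

$$D=b_1+b_2+2u. \tag{14}$$

An odd outcome $2j+1$ leaves $(b_1,b_2,u)=(1,0,j)$ and $(0,1,j)$. An even outcome $2j$ leaves $(0,0,j)$ and $(1,1,j-1)$. In both cases we obtain one balanced cat state, in which every atom that differed before still differs.

The only exceptions are the extreme outcomes $0$ and $2^{h+1}$, which leave a single configuration and have total probability $2^{-h-1}$. The ancilla thus turns a linear measurement into a parity measurement that reveals nothing about the branch.

**Assembly.** Apply growth to $B=\lfloor M/(r+2h+1)\rfloor$ disjoint blocks. This leaves enough atoms for $B-1$ fusions, which we arrange in a binary tree of depth $L=\lceil\log_2B\rceil$. At each node, fuse the incoming cat states if there are two, and pass the state on if there is one. Finally, read out the unused atoms individually. Every pulse involves a previously unprobed atom, so $T\le M$.

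The block sizes $S_1,\dots,S_B$ are independent. For $\gamma\ge2^{-h}$, Equation (13) and Hoeffding's inequality give $\sum_jS_j\ge(2/3-2\gamma)rB$, except with probability $e^{-2\gamma^2B}$.

A block is lost only if one of the at most $L$ fusions above it fails. The expected size lost is therefore at most $L2^{-h-1}rB$. By Markov's inequality, the final size satisfies

$$\Pr\Big[S_{\rm final}<\big(\tfrac23-3\gamma\big)rB\Big]\le e^{-2\gamma^2B}+\frac{L\,2^{-h-1}}{\gamma}. \tag{15}$$

Choose $\gamma>0$ and an integer $g$ with $(2/3-3\gamma)g/(g+3)>\delta$, and set

$$h=\Big\lceil\log_2\frac{2\log_2M}{\gamma\epsilon}\Big\rceil,\qquad r=gh. \tag{16}$$

Then $rB\ge gM/(g+3)-r$ and $B=\Omega(M/\log M)$. For large $M$, the threshold in Equation (15) exceeds $\delta M$, and each term on the right is at most $\epsilon/4$. The weights are below $2^{(g+1)h}$, and Equation (5) gives $q\le\epsilon/2$. Equation (6) now yields $Y\ge(1-\epsilon/2)^2\ge1-\epsilon$, which proves Result 1.

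The record is decoded by binary arithmetic. Feedback is needed only to skip failed branches of the tree. If instead $h=\lceil\log_2(8M/\epsilon)\rceil$, no operation fails except with probability $\epsilon/4$. All pulses can then be fixed in advance, at the cost of weights polynomial in $M$.

The construction also applies to the bosonic superfluid $(\sum_i\hat b_i^\dagger)^N|0\rangle$ at fixed filling $\nu=N/M$, with $M$ even. Measuring each $\hat n_{2j-1}+\hat n_{2j}$ leaves the product state $\prod_j(\hat b^\dagger_{2j-1}+\hat b^\dagger_{2j})^{s_j}|0\rangle$. Every pair of sites with $s_j=1$ is a two-level system in an equal superposition, and the other pairs can be read out.

The number of singly occupied pairs has mean $N(1-2/M)^{N-1}\sim Ne^{-2\nu}$. The $N$ positions are independent, and moving one atom changes this number by at most two, so it concentrates by McDiarmid's inequality. Result 1 then gives, with yield tending to one, a cat state in which $(2/3-o(1))Ne^{-2\nu}$ atoms occupy different sites in the two branches.

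## 5. Correlated Many-Body States

We now drop the product structure. Consider any known pure state of $n$ fermionic modes. Let $p(x)=|c_x|^2$, and let $H$ be the Shannon entropy of $p$ in bits.

**Result 2.** *Suppose $H\ge sn$. Fix $\delta\in(0,1/2)$ with $h_2(\delta)<s/5$, and $\lambda\in(0,1]$. For large $n$, at most $n$ ideal measurements with integer weights $|J_i|\le n$ herald a cat state of size greater than $\delta n$, whose branch probabilities agree within a factor $2^\lambda$. The heralding probability is at least a constant $c(s,\delta,\lambda)>0$.*

By Equations (5) and (6), pulses of strength $\tau=(2/\eta)\ln(n/\epsilon)$ then give mean fidelity $1-O(\epsilon)$ at any $\eta>0$.

The difficulty is that $p(x)$ varies over many orders of magnitude, while the two branches must have similar weights. We first separate nearby configurations, and then search one range of weights at a time. A *cell* is the set of configurations compatible with the outcomes so far.

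**Separation.** Put $w_0=2^{-sn/2}$, and let $P_0$ be the probability that $p(x)\le w_0$. Fewer than $2^{sn/2}$ configurations violate this condition. Hence $H\le1+sn/2+P_0n$, and $P_0\ge s/2-1/n$.

Apply $k=\lfloor sn/(5\log_2n)\rfloor$ pulses with independent weights uniform on $\{0,\dots,n-1\}$. They create at most $n^{2k}\le2^{2sn/5}$ cells. Two given configurations share a cell with probability at most $n^{-k}$.

Call $x$ *isolated* if its cell contains no other configuration within Hamming distance $\delta n$. The expected probability carried by non-isolated configurations is at most $2^{nh_2(\delta)}n^{-k}=o(1)$. We fix weights that achieve this bound.

Set $w_j=2^{-j\lambda}w_0$ for $j\ge0$. Let the *level* $A_j$ consist of the isolated configurations with $w_{j+1}<p(x)\le w_j$, and put $N_j=|A_j|$. Choose an integer $\ell$ such that

$$\frac{4/\delta}{2^{\ell\lambda/2}-1}\le\frac14. \tag{17}$$

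Retain only the levels in the most probable residue class modulo $\ell$. All sums below run over these levels, and

$$W\equiv\sum_jN_jw_j\ge\frac{s/2-o(1)}{\ell}. \tag{18}$$

**Search.** Treat the levels in order of increasing $j$. In a cell containing at least two members of $A_j$, perform the following two steps.

*(a)* Whenever some mode divides these members into two groups of at least two each, measure that mode. Repeat until no such mode exists.

Each resulting cell contains between $2$ and $K=1+2/\delta$ members. Indeed, if there are at least three, at most one departs from the majority value in any mode. The sets of modes in which different members depart are therefore disjoint. Any two of these sets together contain more than $\delta n$ modes, so all but one contain more than $\delta n/2$.

*(b)* Select two members $x,y$ and a mode $i_0$ in which they differ. For each mode $i$, define the test observable $\hat n_i$ if $x_i=y_i$. Otherwise use $\hat n_i\pm\hat n_{i_0}$, with the sign that gives equal values on $x$ and $y$. Measure these $n$ observables in random order.

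Only $x$ and $y$ pass every test, so if all are passed we announce the cat state. Otherwise stop at the first failure, and continue with the next level in the resulting cell.

Pulses whose outcomes follow from earlier ones are omitted. Each remaining pulse lowers the dimension of the compatible affine space, so $T\le n$.

**Success probability.** We must bound how much the search at a level $j'$ fragments a later level $j$.

A third configuration agrees with either $x$ or $y$ at $i_0$, and fails exactly the tests at modes where it differs from that one. It therefore fails more than $\delta n$ tests, and survives the first $t$ with probability at most $(1-\delta)^t$. Each test has at most two failing outcomes. If the cell holds $N$ members of $A_j$, the expected number of new cells containing them is at most

$$2\sum_{t\ge0}\min\{1,N(1-\delta)^t\}\le2\sqrt N\sum_{t\ge0}(1-\delta)^{t/2}\le\frac{4\sqrt N}{\delta}. \tag{19}$$

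Level $j'$ runs step (b) in at most $N_{j'}/2$ disjoint cells. By the Cauchy–Schwarz inequality, these contribute at most $(2\sqrt2/\delta)\sqrt{N_{j'}N_j}$ cells in expectation. Step (a) increases the number of cells occupied by $A_j$ by at most $\min\{N_{j'}/2,N_j\}\le\sqrt{N_{j'}N_j}$.

Thus the number $C_j$ of cells occupied by $A_j$ when its turn comes satisfies

$$\langle C_j\rangle\le2^{2sn/5}+\frac4\delta\sum_{j'<j}\sqrt{N_{j'}N_j}. \tag{20}$$

At most $C_j$ members of $A_j$ are the only member in their cell. The others supply at least $(N_j-C_j)/K$ pairs, each of probability at least $2w_{j+1}\ge w_j$. Moreover,

$$\sum_j\sum_{j'<j}w_j\sqrt{N_{j'}N_j}=\sum_j\sum_{j'<j}2^{-(j-j')\lambda/2}\sqrt{N_jw_j\,N_{j'}w_{j'}}\le\frac{W}{2^{\ell\lambda/2}-1}, \tag{21}$$

and $2^{2sn/5}\sum_jw_j=o(1)$. Combining Equations (17)–(21), we find

$$P\ge\frac1K\sum_jw_j\big(N_j-\langle C_j\rangle\big)\ge\frac{3W}{4K}-o(1)\ge\frac{3s}{8K\ell}-o(1), \tag{22}$$

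which proves Result 2. The classical computation that selects these pulses need not be efficient.

**Hubbard ground states.** The entropy condition follows from extensive kinetic energy. Let $e$ denote a pair of modes $i\sigma,j\sigma$ joined by a bond, and put $k_e=\langle\hat f^\dagger_{i\sigma}\hat f_{j\sigma}+\text{h.c.}\rangle$. For a configuration $z$ of the other modes, let $a_z$ and $b_z$ be the joint probabilities of $z$ with the occupations $10$ and $01$ on $e$.

Conditioning additionally on the total occupation of $e$, and using $h_2(u)\ge4u(1-u)$, gives

$$H(x_e\,|\,\text{other modes})\ge\sum_z\frac{4a_zb_z}{a_z+b_z}\ge\Big(\sum_z2\sqrt{a_zb_z}\Big)^2\ge k_e^2. \tag{23}$$

By the chain rule, $H\ge\sum_ek_e^2$ for any collection of disjoint pairs.

Consider the half-filled Hubbard model, with hopping $t_0>0$ and interaction $U$ of either sign, on a $d$-dimensional cubic lattice of even side. A product of two-site ground states has energy $(M/4)(U-\sqrt{U^2+16t_0^2})$. The interaction energy of any state is at least $(M/2)\min(U,0)$. Every ground state therefore obeys

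$$\sum_ek_e\ge\xi M,\qquad \xi=\frac{\sqrt{U^2+16t_0^2}-|U|}{4t_0}>0. \tag{24}$$

There are at most $2dM$ terms, so $\sum_ek_e^2\ge\xi^2M/(2d)$. The terms divide into $2d$ collections of disjoint pairs, whence $H\ge\xi^2M/(4d^2)$. Result 2 applies with $n=2M$ and $s=\xi^2/(8d^2)$. This covers both the free and the strongly attractive regimes considered in [1].

## 6. Maximum Size of the Cat State

At $\eta=1$, a suitable receiver can put all atoms of $|\Psi_0\rangle$ into a cat state. A strong pulse with $J_i=2^i$ makes the states $|\beta(x)\rangle$ asymptotically orthogonal. One then projects the light on $|\beta(x)\rangle\pm|\beta(x^c)\rangle$, where $x^c$ is the complement of $x$. Any fixed loss changes this conclusion.

**Result 3.** *Let $0<\eta<1$, $1/2<f<1$ and $1/3\le\delta<1$. Apply to $|\Psi_0\rangle$ any protocol with at most $T$ pulses, allowing arbitrary complex weights, receivers and choice of later pulses from earlier outcomes. The probability that the final state has fidelity at least $f$ with a balanced cat state of size at least $\delta M$ is at most*

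$$4\exp\!\big(\sqrt{\eta T\Lambda_*}\big)\,2^{-M[\delta-h_2(\delta)]},\qquad \Lambda_*=\frac{2}{1-\eta}\ln\frac1{2f-1}. \tag{25}$$

For $T=o(M^2)$ this is exponentially small whenever $\delta>\delta_*=0.7729\ldots$, the positive root of $h_2(\delta)=\delta$. The reason is that light which barely distinguishes $x$ from $y$ also barely distinguishes them from their midpoint, and distant pairs have few midpoints.

For each successful record $R$, fix such a cat state, with branches $x,y$. Let $w$ be their total population in the normalised final state. Equation (4) gives

$$f\le w\,\big(1+e^{-(1-\eta)\Lambda/2}\big)/2.$$

Hence $\Lambda\le\Lambda_*$ and $w\ge1/2$. The latter implies

$$\Pr(R)\le2\cdot2^{-M}\,[P(R|x)+P(R|y)]. \tag{26}$$

Let $\bar x=(x+y)/2$. Although $\bar x$ is not a Fock configuration, $\beta_t(\bar x)$ is defined by linearity. Both $\sum_t|\beta_t(x)-\beta_t(\bar x)|^2$ and the corresponding sum for $y$ equal $\Lambda/4$.

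Let $\sigma$ be a thermal state of mean photon number $\mu>0$, displaced to $\alpha'$. The Cauchy–Schwarz inequality and a sum in the displaced number basis give

$$|\alpha\rangle\langle\alpha|\le\langle\alpha|\sigma^{-1}|\alpha\rangle\,\sigma=(1+\mu)\,e^{|\alpha-\alpha'|^2/\mu}\,\sigma. \tag{27}$$

Let $P_\mu(R|\bar x)$ be the distribution of records when the receiver is fed such thermal states, centred on $\sqrt\eta\,\beta_t(\bar x)$. It is normalised for each $\bar x$, since each input depends only on $\bar x$ and on earlier outcomes. Taking the tensor product of Equation (27) along the record, and using $E_R\ge0$, we obtain

$$P(R|x),\ P(R|y)\le e^{\mu T+\eta\Lambda_*/(4\mu)}\,P_\mu(R|\bar x). \tag{28}$$

The choice $\mu=\sqrt{\eta\Lambda_*/(4T)}$ makes the exponent $\sqrt{\eta T\Lambda_*}$.

Now sum Equation (26) over successful records, grouped by midpoint. The terms $P_\mu(R|\bar x)$ in each group sum to at most one. A midpoint has at least $\delta M$ entries equal to $1/2$, and all others equal to $0$ or $1$. With $\zeta=2\delta/(1-\delta)\ge1$, the number of midpoints is bounded by

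$$2^{-M}\sum_{k\ge\delta M}\binom Mk2^{M-k}\le\zeta^{-\delta M}(1+\zeta/2)^M=2^{-M[\delta-h_2(\delta)]}. \tag{29}$$

This proves Equation (25).

## 7. Conclusions

We have shown that photon loss need not limit the fidelity or the success probability of cat states prepared by linear QND scattering. The protection comes from choosing probes that never distinguish the final branches, which a local oscillator cannot arrange. It gives extensive cat states almost deterministically from spin-polarised fermions and bosonic superfluids, and with constant probability from half-filled Hubbard ground states. For spin-polarised fermions and $o(M^2)$ pulses, the largest attainable fraction of atoms lies between $2/3$ and $0.773$ for every $0<\eta<1$. We have not determined its exact value.

These results hold within the QND model and require site-resolved probes. Calibration errors $\mathbf e_t$ in the weights give $\Lambda=\tau\sum_t|\mathbf e_t\cdot(x-y)|^2$ in Equation (4), and must be kept correspondingly small. Spontaneous emission is a separate loss channel, which we have not treated. It grows with the total illumination $\tau\sum_{t,i}J_{t,i}^2$, which in Result 1 is at most $\eta^{-1}M(\log M)^{O(1)}$ at fixed $\delta$ and $\epsilon$.
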